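\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmM}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\title{The Subspace Theorem along orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that along a generic orbit of a dominant rational self-map over a
number field, the Subspace Theorem for hypersurfaces holds with the dimension
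of the variety replaced by the number $e$ of cohomological Lyapunov multipliers
that are at least the arithmetic degree. The resulting constant $e+1$ is
optimal, and $e+2$ hypersurfaces suffice for the finiteness of integral points
in the orbit.

As an application of the method, we show that the $S$-part of a large Markov
number $m$ is at most $m^{1/2+\eps}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal, geometrically integral projective variety of dimension
$N\geq1$ over a number field $K$, and let $f:X\dashrightarrow X$ be a dominant
rational map. Let $x\in X(K)$ be a point whose orbit $x_n:=f^n(x)$ is well
defined and \emph{generic}: every proper closed subset of $X$ contains $x_n$
for only finitely many $n$. We fix a finite set $S$ of places of $K$, a very
ample divisor $H$ and a height $h_H\geq1$. For a closed subscheme
$Z\subsetneq X$ we write $\ell_{Z,v}$ for its local heights, $h_Z$ for their
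sum, and $m_S(Z,\cdot):=\sum_{v\in S}\ell_{Z,v}$. The dynamical Lang--Siegel
problem asks how large $m_S(Z,x_n)$ can be compared with $h_H(x_n)$. In
particular it asks when infinitely many $x_n$ can be $(Z,S)$-integral, that is,
satisfy $m_S(Z,x_n)=h_Z(x_n)+O(1)$.

For $X=\P^1$ the problem was solved by Silverman \cite{Si93}. His proof rests
on Roth's theorem, which bounds the total proximity to any finite set of points
by $2+\eps$ times the height. Our main result determines the constant that
replaces $2$ for an orbit in arbitrary dimension.

\medskip

In higher dimension, Yasufuku \cite{Ya} and Matsuzawa \cite{Ma1} obtained
general results for morphisms by assuming Vojta's conjecture. Without it,
Matsuzawa treated the case $\dim Z=0$, and obtained estimates for morphisms that
hold outside a set of $n$ of Banach density zero
\cite[Theorems 1.8 and 1.9]{Ma2}. See also \cite{LY,GN,Pre}. For
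hypersurfaces, the basic unconditional estimate valid for all large $n$ is the
theorem of Evertse and Ferretti \cite{EF}, which extends work of Corvaja and
Zannier \cite{CZ1}. If $A$ is ample and the divisors $D_i\sim d_iA$ are in
general position, it gives
\begin{equation}\label{eq:EF}
\limsup_{n\to\infty}\ \sum_i\frac{m_S(D_i,x_n)}{d_i\,h_A(x_n)}\leq N+1 .
\end{equation}
This holds for every generic sequence and makes no use of $f$.

\medskip

For a dominant rational map $g:X\dashrightarrow X$, let $p$ and $q$ be the
projections of its graph to the source and to the target. Set
$$\deg_j(g):=\big((q^*H)^j\cdot(p^*H)^{N-j}\big),\qquad
g^{-1}(Z):=p(q^{-1}(Z)).$$
The dynamical degrees $\la_j:=\lim_k\deg_j(f^k)^{1/k}$ exist and are
log-concave \cite{DS,Da}. So the \emph{cohomological Lyapunov multipliers}
$\mu_j:=\la_j/\la_{j-1}$ of Xie \cite{Xi} satisfy
$\mu_1\geq\dots\geq\mu_N>\mu_{N+1}:=0$. By \cite{Ma2}, the arithmetic degree
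$\alpha:=\lim_n h_H(x_n)^{1/n}$ exists and is one of $\mu_1,\dots,\mu_N$. We
define
$$e:=\#\{j\mid \mu_j\geq\alpha\}\in\{1,\dots,N\}.$$

Here are some examples. For a polarized endomorphism, $e=N$. If $f$ is
birational and $\la_1>1$, then $\mu_N<1$, so $e<N$ for every generic orbit. If
$\la_1>\la_2$, then $\mu_2<1$, so $e=1$ for every generic orbit, however large
$N$ is. In general the Kawaguchi--Silverman conjecture predicts $\alpha=\la_1$,
and then $e$ is the multiplicity of the largest multiplier. We do not assume
this conjecture.

\medskip

We say that $Z\subsetneq X$ is \emph{small} if $\codim\,(f^k)^{-1}(Z)>e$ for
all $k\geq1$. The empty set is small. If $f$ is a morphism, then it is finite,
and $Z$ is small exactly when $\codim Z>e$. Our first result says that the orbit
does not see small subschemes.

\begin{thm}\label{thmgcd}
If $Z$ is small, then $h_Z(x_n)/h_H(x_n)\to0$.
\end{thm}

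Matsuzawa \cite[Theorem 1.5]{Ma3} proved this for $X$ smooth and $Z$ of
codimension $c$ with $\la_c^{1/c}<\alpha$. When $f$ is not a morphism, he also
assumed that $Z$ is pure-dimensional, regularly embedded, and contained in the
locus over which all iterates are finite. Since $\mu_c\leq\la_c^{1/c}$, such a
subscheme is small.

We can now state our main result.

\begin{thmM}
Let $A$ be an ample divisor, and let $D_1,\dots,D_l$ be effective Cartier
divisors with $D_i\sim d_iA$ for positive integers $d_i$. Suppose that the
intersection of any $e+1$ of them is small. Then
$$\limsup_{n\to\infty}\ \sum_{i=1}^l\frac{m_S(D_i,x_n)}{d_i\,h_A(x_n)}\leq e+1 .$$
\end{thmM}

For $e=N$ this is \eqref{eq:EF}. The constant $e+1$ is attained for every pair
$1\leq e\leq N$. For rational maps, smallness cannot be replaced by general
position. Both facts are shown in Section \ref{secsharp}.

\begin{cor}\label{corsiegel}
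Under the same assumptions, if $l\geq e+2$, then every
$(D_1+\dots+D_l,S)$-integral subset of the orbit is finite.
\end{cor}

When $e=1$, the divisors need not be ample or proportional. Let $\deg(f^k,Z)$
be the $H$-degree of the divisorial part of the scheme-theoretic inverse image
of $Z$ under $f^k$.

\begin{thm}\label{thmroth}
Suppose that $e=1$. For every closed subscheme $Z\subsetneq X$, the two limits
$$d(Z):=\lim_{k\to\infty}\frac{\deg(f^k,Z)}{\deg_1(f^k)}
=\lim_{n\to\infty}\frac{h_Z(x_n)}{h_H(x_n)}$$
exist and are equal. If $Z_1,\dots,Z_l$ satisfy $d(Z_i)>0$, then
$$\limsup_{n\to\infty}\ \sum_{v\in S}\max_i
\frac{\ell_{Z_i,v}(x_n)}{h_{Z_i}(x_n)}\leq2 .$$
\end{thm}

These results do not settle the whole Lang--Siegel problem. They do not give
the finiteness of integral points with respect to one hypersurface whose
iterated preimages are all irreducible. For that case we only obtain Corollary
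\ref{corwindow} (ii). We also need the orbit to be generic. The dynamical
Mordell--Lang conjecture predicts that every Zariski dense orbit is generic, and
this is known for \'etale endomorphisms of quasi-projective varieties
\cite{BGT}.

\medskip

As in \cite{Si93}, the proof starts by replacing $x_n$ with $x_{n-k}$. We then
apply the Subspace Theorem to the divisor $(f^k)^*H+\rho^kH$, where
$\mu_{e+1}<\rho<\alpha$. Because $\rho<\alpha$, the second summand has
negligible height. Because $\mu_{e+1}<\rho<\mu_e$, sections can be counted as
if that summand came from the base of a fibration with $e$-dimensional fibres,
although no such fibration need exist. The situation resembles that of moving
targets \cite{RV1}. The use of bases of sections adapted to the divisors comes
from \cite{CZ1,CZ2,EF,RV2}, and the use of Siu's inequality to compare
pull-backs by iterates comes from \cite{Da,Xi}.

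\medskip

The method also applies to some sequences that are not orbits of a single map.
A \emph{Markov number} is an entry of a solution of $x^2+y^2+z^2=3xyz$ in
positive integers. For a finite set $\Sigma$ of primes, let $[m]_\Sigma$ be the
largest divisor of $m$ whose prime factors lie in $\Sigma$.

\begin{thm}\label{thmmarkov}
For every finite set $\Sigma$ of primes and every $\eps>0$, all but finitely
many Markov numbers $m$ satisfy $[m]_\Sigma\leq m^{1/2+\eps}$.
\end{thm}

The closest earlier result is due to Corvaja and Zannier \cite{CZ3}, who proved
that the greatest prime factor of the product of two entries of a Markov triple
tends to infinity.

\medskip

Section \ref{secheights} recalls the facts on heights and volumes that we use.
Section \ref{secdim} isolates the property of an orbit on which the proofs
depend. Theorem \ref{thmgcd} and the Main Theorem are proved in Section
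\ref{secmain}. Section \ref{secone} treats the case $e=1$, and Section
\ref{secmarkov} treats Markov numbers.

\section{Heights along a generic sequence}\label{secheights}

In this section $(x_n)$ is any generic sequence in $X(K)$. By the Northcott
property, $h_H(x_n)\to\infty$.

\subsection{Local heights}
Absolute values are normalized so that the product formula holds and heights do
not depend on the field. We use the following properties of local heights of
subschemes \cite{Si87}, valid up to bounded functions. They are nonnegative,
compatible with inverse images, and additive on effective Cartier divisors. One
has $m_S(Z,\cdot)\leq h_Z$ and
$\ell_{Z\cap Z',v}=\min\{\ell_{Z,v},\ell_{Z',v}\}$. If $Z$ is a Cartier
divisor, then $h_Z$ is its Weil height.

\subsection{Passing to the limit}
Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. The words ``almost all
$n$'' refer to $\omega$. Taking limits of normalized heights along $\omega$ is a
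standard device in the theory of globally valued fields \cite{BDHS}.

A \emph{cover} is a surjective morphism $q:Y\to X$ from a geometrically integral
projective $K$-variety of dimension $N$, together with points $y_n\in Y(K)$ such
that $q(y_n)=x_n$ for almost all $n$. Any proper closed subset of $Y$ is then
avoided by almost all $y_n$. Hence any birational modification of a cover is
again a cover. We omit pull-backs from the notation.

For a $\Q$-Cartier divisor $L$ and a closed subscheme $Z\subsetneq Y$, set
$$h(L):=\lim_\omega\frac{h_L(y_n)}{h_H(x_n)},\quad
h(Z):=\lim_\omega\frac{h_Z(y_n)}{h_H(x_n)},\quad
w_v(Z):=\lim_\omega\frac{\ell_{Z,v}(y_n)}{h_H(x_n)}.$$
The function $h$ is linear on $\Q$-linear equivalence classes, it is
nonnegative on effective classes, and $h(H)=1$. It is finite because $H$ is big
on $Y$, so that $cH\pm L$ are $\Q$-effective for large $c$. The numbers $h(Z)$
and $w_v(Z)$ are unchanged if $Z$ is replaced by the exceptional divisor of its
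blow-up, and
\begin{equation}\label{eq:wh}
w_v(Z)\geq0,\qquad \sum_{v\in S}w_v(Z)\leq h(Z).
\end{equation}

\subsection{The Subspace Theorem}
We recall the theorem of Schmidt and Schlickewei \cite[Theorem 7.2.2]{BG}. For
each $v\in S$, let $\Lambda_{v,1},\dots,\Lambda_{v,M}$ be linearly independent
hyperplanes of $\P^{M-1}_K$, and let $\eps>0$. Then
$$\sum_{v\in S}\sum_{i=1}^M\ell_{\Lambda_{v,i},v}(y)\leq
(M+\eps)\,h_{\mathcal O(1)}(y)+O(1)$$
for all $y\in\P^{M-1}(K)$ outside a finite union of hyperplanes.

\begin{lem}\label{lemsubspace}
Let $L$ be a Cartier divisor on a cover $Y$, with $M:=h^0(Y,L)\geq2$. For each
$v\in S$, let $\sigma_{v,1},\dots,\sigma_{v,M}$ be a basis of $H^0(Y,L)$. Then
$$\sum_{v\in S}\frac1M\sum_{i=1}^Mw_v(\dv\sigma_{v,i})\leq h(L).$$
\end{lem}

\begin{proof}
After blowing up its base ideal, the space $H^0(Y,L)$ defines a morphism $\Phi$
to $\P^{M-1}$. We have $\dv\sigma_{v,i}=\Phi^*\Lambda_{v,i}+G$, where $G$ is the
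fixed part and the $\Lambda_{v,i}$ are independent hyperplanes. The image of
$\Phi$ lies in no hyperplane, so the Subspace Theorem applies to $\Phi(y_n)$ for
almost all $n$. Letting $\eps\to0$ gives
$\sum_{v,i}w_v(\Phi^*\Lambda_{v,i})\leq M\,h(L-G)$. Now add $M$ times the second
inequality of \eqref{eq:wh} for $G$.
\end{proof}

\subsection{Volumes}
Throughout, $m$ tends to infinity through sufficiently divisible integers. For a
$\Q$-divisor $L$ on a smooth cover, one has
$h^0(mL)=\vol(L)\,m^N/N!+o(m^N)$, and $\vol(L)=(L^N)$ if $L$ is nef. If $P$ and
$Q$ are nef, Siu's inequality reads
\begin{equation}\label{eq:siu}
\vol(P-Q)\geq(P^N)-N\,(P^{N-1}\cdot Q).
\end{equation}
See \cite[1.4.41, 2.2.15, 2.2.33 and 11.4.7]{La}.

\section{Sequences of dimension $e$}\label{secdim}

\subsection{Definition}

\begin{defi}\label{defdim}
Let $1\leq e\leq N$. A generic sequence $(x_n)$ \emph{has dimension $e$ along
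$\omega$} if for each $k\geq1$ there are a dominant rational map
$g_k:X\dashrightarrow X$, a rational number $r_k>0$, and points
$y_{k,n}\in X(K)$ with $g_k(y_{k,n})=x_n$ for almost all $n$, such that, as
$k\to\infty$,
\begin{itemize}
\item[(a)] $r_k\cdot\lim_\omega h_H(y_{k,n})/h_H(x_n)\to0$;
\item[(b)] $r_k^{-j}\deg_j(g_k)=o\big(r_k^{-e}\deg_e(g_k)\big)$ for every
$j\in\{0,\dots,N\}\setminus\{e\}$.
\end{itemize}
\end{defi}

\subsection{The dimension of an orbit}

\begin{pro}\label{proorbit}
Let $(x_n)$ be a generic orbit of $f$, and let $e$ be as in the introduction.
Then $(x_n)$ has dimension $e$ along every $\omega$, with $g_k=f^k$.
\end{pro}

We rely on the following theorem of Matsuzawa, which he deduced from the
recursive inequalities of \cite{Xi}.

\begin{thm}[{\cite[Theorem 2.2 and Lemma 2.4]{Ma2}}]\label{thmmats}
For a generic orbit, $\alpha$ exists and equals $\mu_e$. For every
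$0<\beta<\alpha$ there are $c>0$ and an integer $a\geq1$ such that
$$h_H(x_{n+ak})\geq c\,\beta^{ak}\,h_H(x_n)$$
for all large $n$ and all $k\geq0$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{proorbit}]
Choose rational numbers with $\mu_{e+1}<\rho<\beta<\mu_e$. Set $r_k:=\rho^k$ and
$y_{k,n}:=x_{n-k}$.

Since $f$ is a rational map, there is $C\geq1$ such that
$h_H(x_{n+1})\leq C\,h_H(x_n)$ for large $n$. So Theorem \ref{thmmats} gives
$$h_H(x_{n+k})\geq C^{-a}\,h_H(x_{n+a\lceil k/a\rceil})\geq c'\beta^k\,h_H(x_n)$$
for all large $n$ and all $k$, with $c'>0$ independent of $k$. The quantity in
(a) is therefore $O((\rho/\beta)^k)$.

The $k$-th root of $r_k^{-j}\deg_j(f^k)$ tends to $\prod_{i\leq j}(\mu_i/\rho)$.
The factors are larger than $1$ for $i\leq e$ and smaller than $1$ for $i>e$. So
the product has a strict maximum at $j=e$, which gives (b).
\end{proof}

\subsection{Intersection numbers}\label{secinter}
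Let $(x_n)$ have dimension $e$ along $\omega$, and fix a birational modification
$X'\to X$. For each $k$, choose a smooth projective variety $Y_k$ with a
birational morphism $p_k:Y_k\to X$ such that $g_k\circ p_k$ lifts to a morphism
$q_k:Y_k\to X'$. For almost all $n$ the point $y_{k,n}$ lifts through $p_k$, and
this makes $Y_k\xrightarrow{q_k}X'\to X$ a cover.

Divisors on $X$ or $X'$ are regarded as divisors on $Y_k$ by pull-back under
$q_k$. Pull-backs under $p_k$ are always written. Set
$$B_k:=r_k\,p_k^*H,\qquad V_k:=(H^e\cdot B_k^{N-e})=r_k^{N-e}\deg_e(g_k)>0.$$
The divisor $B_k$ is nef, and Definition \ref{defdim} says that
\begin{equation}\label{eq:ab}
h(B_k)\to0,\qquad (H^j\cdot B_k^{N-j})=o(V_k)\quad\text{for }j\neq e.
\end{equation}

\begin{lem}\label{leminter}
Let $P,P_1,\dots,P_j$ be fixed nef $\Q$-divisors on $X'$. If $j\neq e$, then
$(P_1\cdots P_j\cdot B_k^{N-j})=o(V_k)$. Consequently
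$$\big((P+B_k)^N\big)=\binom Ne(P^e\cdot B_k^{N-e})+o(V_k).$$
\end{lem}

\begin{proof}
Choose $c$ such that all the $cH-P_i$ are $\Q$-effective on $X'$. Replacing the
$P_i$ by $cH$ one at a time gives
$$0\leq(P_1\cdots P_j\cdot B_k^{N-j})\leq c^j(H^j\cdot B_k^{N-j}).$$
The first claim follows from \eqref{eq:ab}, and the second from the binomial
formula.
\end{proof}

\begin{lem}\label{lemsmall}
Let $Z\subsetneq X$ be a closed subscheme with $\codim g_k^{-1}(Z)>e$, whose
inverse image in $X'$ is a Cartier divisor $E$. Then for every $c$,
$$\big((cH-E)^e\cdot B_k^{N-e}\big)=c^eV_k .$$
\end{lem}

\begin{proof}
The morphism $p_k$ sends the support of $E$ in $Y_k$ into $g_k^{-1}(Z)$. This
set has dimension less than $N-e$, so it misses the intersection of $N-e$
general members of $|H|$. Hence every intersection number containing the factors
$E\cdot B_k^{N-e}$ vanishes.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

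\subsection{First reductions}
In this section $(x_n)$ is a generic orbit and $g_k=f^k$. We use the notation of
Section \ref{secinter}.

The upper limit of a sequence is its limit along some non-principal
ultrafilter. So it suffices to prove our estimates for the limit along an
arbitrary $\omega$.

Neither $e$ nor smallness depends on $H$. In the Main Theorem we may thus take
$H=cA$ with $c$ divisible by all the $d_i$, and replace $D_i$ by $(c/d_i)D_i$.
Then $D_i\in|H|$, and we must show that
\begin{equation}\label{eq:goal}
\sum_{v\in S}\sum_{i=1}^lw_v(D_i)\leq e+1 .
\end{equation}
For $l\leq e+1$ this follows from \eqref{eq:wh}, so we assume $l>e+1$.

\subsection{Small subschemes have height zero}

\begin{proof}[Proof of Theorem \ref{thmgcd}]
Let $X'$ be the blow-up of $Z$, with exceptional divisor $E$. We must show that
$h(E)=0$. Choose an integer $c\geq1$ such that $P:=cH-E$ is nef, and fix a
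rational number $\eps\in(0,1)$. By Lemmas \ref{leminter} and \ref{lemsmall}, the
volumes of the three nef divisors
$$cH+B_k,\qquad P+B_k,\qquad \eps cH+B_k,$$
divided by $\binom Nec^eV_k$, tend to $1$, $1$ and $\eps^e$ respectively. So for
large $k$,
\begin{equation}\label{eq:twosub}
\vol(P+B_k)+\vol(\eps cH+B_k)>\vol(cH+B_k).
\end{equation}

Fix such a $k$. The system $|cH|$ on $Y_k$ has no base point, so it has a member
$G$ with no component in common with $E$. In $H^0(Y_k,m(cH+B_k))$, consider the
sections whose divisor is at least $mE$, and the sections whose divisor is at
least $m(1-\eps)G$. These two subspaces have dimensions $h^0(m(P+B_k))$ and
$h^0(m(\eps cH+B_k))$. By \eqref{eq:twosub}, they share a nonzero section when
$m$ is large.

The divisor of this section is at least $mE+m(1-\eps)G$. Hence $\eps cH+B_k-E$
is $\Q$-effective, and
$$0\leq h(E)\leq\eps c+h(B_k).$$
Let $k\to\infty$, and then $\eps\to0$.
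\end{proof}

\subsection{Proof of the Main Theorem}
The main step is the next proposition. It shows that monomials in any $e+1$ of
the equations, with coefficients in $H^0(mB_k)$, fill almost all of
$H^0(m(H+B_k))$. We prove it after the Main Theorem.

\begin{pro}\label{probasis}
Let $s_0,\dots,s_e\in H^0(X,H)$ be nonzero sections whose common zero scheme $Z$
is small and becomes a Cartier divisor on $X'$. Fix $k$. Then there are sections
$b_1,\dots,b_R\in H^0(Y_k,mB_k)$, with
$$R=\frac{V_k}{(N-e)!}\,m^{N-e}+o(m^{N-e}),$$
such that the sections
$$s_0^{a_0}\cdots s_e^{a_e}\,b_j\in H^0(Y_k,m(H+B_k)),
\qquad a_0+\dots+a_e=m,\quad1\leq j\leq R,$$
are linearly independent over $K$.
\end{pro}

\begin{proof}[Proof of the Main Theorem]
Write $D_i=\dv s_i$. For each $v\in S$, let $J_v$ be a set of $e+1$ indices for
which $w_v(D_i)$ is largest, and let $Z_v:=\bigcap_{i\in J_v}D_i$. By Theorem
\ref{thmgcd},
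$$\min_{i\in J_v}w_v(D_i)=w_v(Z_v)\leq h(Z_v)=0.$$
So $w_v(D_i)=0$ for $i\notin J_v$, and
$$t_v:=\sum_{i\in J_v}w_v(D_i)=\sum_{i=1}^lw_v(D_i).$$

Let $X'$ dominate the blow-ups of all the $Z_v$. Fix $k$, and set $L:=H+B_k$ and
$M:=h^0(Y_k,mL)$. For each $v$, apply Proposition \ref{probasis} to
$(s_i)_{i\in J_v}$. It gives $M_v$ independent sections, where $M_v$ is
$\binom{m+e}e$ times the corresponding $R$. Thus
$$\lim_{m\to\infty}\frac{M_v}M=\theta_k,\qquad
\theta_k:=\binom Ne\frac{V_k}{((H+B_k)^N)} .$$
Extend these sections to a basis $\sigma_{v,1},\dots,\sigma_{v,M}$.

By symmetry, the mean exponent of each $s_i$ in the monomials of degree $m$ is
$m/(e+1)$. Since $w_v$ is additive and nonnegative on effective divisors,
$$\sum_{i=1}^Mw_v(\dv\sigma_{v,i})\geq M_v\,\frac m{e+1}\,t_v .$$
Apply Lemma \ref{lemsubspace} to $mL$, divide by $m$, and let $m\to\infty$. We
get
$$\frac{\theta_k}{e+1}\sum_{v\in S}t_v\leq1+h(B_k).$$
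As $k\to\infty$, we have $\theta_k\to1$ by Lemma \ref{leminter} and
$h(B_k)\to0$ by \eqref{eq:ab}. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsiegel}]
On an integral subset, $m_S(D_i,\cdot)=d_ih_A+O(1)$ for each $i$. If the subset
is infinite, the Main Theorem gives $l\leq e+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{probasis}]
Let $E$ be the inverse image of $Z$ in $X'$. The sections $s_i$ define a
morphism $X'\to\P^e$. Let $\psi:Y_k\to\P^e$ be its composition with $q_k$, so
that $\psi^*\mathcal O(1)=H-E$. By Lemma \ref{lemsmall},
\begin{equation}\label{eq:fibre}
\delta:=\big((\psi^*\mathcal O(1))^e\cdot(p_k^*H)^{N-e}\big)=r_k^{e-N}V_k>0 .
\end{equation}
Hence $\psi$ is surjective. The functions $s_i/s_0$, $1\leq i\leq e$, are
therefore algebraically independent, and they generate the subfield
$F:=K(\P^e)$ of $K(Y_k)$.

The generic fibre $Y_F$ of $\psi$ is an integral projective $F$-scheme of
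dimension $N-e$. By \eqref{eq:fibre} and generic flatness, its degree with
respect to $p_k^*H$ is $\delta$. Since $p_k$ is birational, the morphism
$(p_k,\psi):Y_k\to X\times\P^e$ is birational onto its image. So $Y_F$ maps
birationally onto an integral closed subscheme $W\subseteq X_F$ of dimension
$N-e$ and of $H$-degree $\delta$.

Embed $X$ in a projective space by $|H|$. The part of degree $mr_k$ of the
homogeneous coordinate ring of $W$ has dimension
$$R=\frac{\delta\,(mr_k)^{N-e}}{(N-e)!}+o(m^{N-e})
=\frac{V_k\,m^{N-e}}{(N-e)!}+o(m^{N-e})$$
over $F$. It has a basis consisting of monomials in the projective coordinates.
Let $b_1,\dots,b_R\in H^0(Y_k,mB_k)$ be the pull-backs of these monomials under
$p_k$. Their restrictions to $Y_F$ are linearly independent over $F$.

Suppose that $\sum_{a,j}c_{a,j}\,s^ab_j=0$ with $c_{a,j}\in K$. Divide by
$s_0^m$ and restrict to $Y_F$. Then $\sum_ac_{a,j}\,s^a/s_0^m=0$ in $F$ for
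every $j$. By algebraic independence, all the $c_{a,j}$ vanish.
\end{proof}

\subsection{Optimality}\label{secsharp}
In the two examples below, $K=\Q$ and the orbit lies in a finitely generated
subgroup of a torus. By unique factorization, every nontrivial character takes
distinct values at distinct points of the orbit. So the orbit is generic by
Laurent's theorem \cite{Lau}, which says that the Zariski closure of a subset of
such a group is a finite union of cosets of subtori. We let $S$ contain $\infty$
and the primes occurring in $x$.

\begin{exe}
Let $1\leq e\leq N$ and $X=\P^e\times\P^{N-e}$, with homogeneous coordinates
$u_i$ and $u'_i$. Let $f$ cube the $u_i$ and square the $u'_i$, and let the
coordinates of $x$ be distinct primes. Then $\alpha=\mu_1=\dots=\mu_e=3$, and the
remaining multipliers are $2$.

Take $A=\mathcal O(1,1)$ and $D_i=\{u_i\,L_i(u')=0\}$ for $0\leq i\leq e$, where
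the $L_i$ are general linear forms. The intersection of the $D_i$ is small, and
$m_S(D_i,x_n)/h_A(x_n)\to1$ for each $i$. So the constant $e+1$ is attained. If
$N=2e$ we may take $L_i=u'_i$. The whole orbit is then integral, so the number
$e+2$ in Corollary \ref{corsiegel} cannot be lowered.
\end{exe}

\begin{exe}
Let $f(u,u')=(u^2u',uu')$ on $\P^2$ and $x=(2,3)$. Then $\la_1>\la_2=1$, so
$e=1$. The orbit is integral with respect to the three coordinate lines, which
are in general position. The Main Theorem does not apply because $f$ contracts
the line $u=0$ to the origin, which is therefore not small.
\end{exe}

\section{Further results in the case $e=1$}\label{secone}

\subsection{Heights and degrees}
In this subsection and the next, $(x_n)$ is any sequence of dimension $1$ along
$\omega$. For a $\Q$-Cartier divisor $D$ on $X'$, set
$$d_k(D):=(D\cdot B_k^{N-1})/V_k .$$

\begin{pro}\label{prodeg}
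We have $d_k(D)\to h(D)$, and
$$\vol(D+B_k)\geq NV_k\big(h(D)+o(1)\big).$$
\end{pro}

\begin{proof}
Write $D=P-Q$ with $P$ and $Q$ nef. By \eqref{eq:siu} and Lemma \ref{leminter},
\begin{align*}
\vol(D+B_k)&\geq\big((P+B_k)^N\big)-N\big((P+B_k)^{N-1}\cdot Q\big)\\
&=NV_k\big(d_k(D)+o(1)\big).
\end{align*}
So it suffices to prove the first claim.

Let $t<\limsup_kd_k(D)$ be rational. Since $d_k(H)=1$, the estimate above for
$D-tH$ shows that $D-tH+B_k$ is big for infinitely many $k$. For these $k$ we
have $h(D)-t+h(B_k)\geq0$. Hence $h(D)\geq t$, and so
$h(D)\geq\limsup_kd_k(D)$. The same argument for $-D$ gives
$h(D)\leq\liminf_kd_k(D)$.
\end{proof}

For iterates of a map with $\la_1^2>\la_2$, the asymptotics of these degrees
were obtained by spectral methods in \cite{BFJ,DF}.

\subsection{Roth's inequality}

\begin{pro}\label{proroth}
If $Z_1,\dots,Z_l\subsetneq X$ are closed subschemes with $h(Z_i)>0$, then
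$$\sum_{v\in S}\max_i\frac{w_v(Z_i)}{h(Z_i)}\leq2 .$$
\end{pro}

\begin{proof}
Choose $X'$ on which all the $Z_i$ become Cartier divisors. For $v\in S$, let
$E_v$ be one of these divisors that realizes the maximum. Set $L:=H+B_k$, and
fix a rational number $\tau>0$.

Choose a basis $(\sigma_{v,i})$ of $H^0(Y_k,mL)$ adapted to the filtration by the
subspaces $H^0(mL-jE_v)$. With $n_v:=\lfloor1/(\tau h(E_v))\rfloor$, we have
\begin{align*}
\sum_iw_v(\dv\sigma_{v,i})&\geq w_v(E_v)\sum_{j\geq1}h^0(mL-jE_v)\\
&\geq w_v(E_v)\,m\tau\sum_{a=1}^{n_v}h^0\big(m(L-a\tau E_v)\big).
\end{align*}
Apply Lemma \ref{lemsubspace}, divide by $m$, and let $m\to\infty$. This gives
$$\sum_{v\in S}w_v(E_v)\,\tau\sum_{a=1}^{n_v}
\frac{\vol(H-a\tau E_v+B_k)}{\vol(H+B_k)}\leq1+h(B_k).$$
By Lemma \ref{leminter}, $\vol(H+B_k)=NV_k(1+o(1))$. Letting $k\to\infty$ and
using Proposition \ref{prodeg}, we get
$$\sum_{v\in S}w_v(E_v)\,\tau\sum_{a=1}^{n_v}\big(1-a\tau h(E_v)\big)\leq1 .$$
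As $\tau\to0$, the coefficient of $w_v(E_v)$ tends to $1/(2h(E_v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmroth}]
By Proposition \ref{proorbit}, the orbit has dimension $1$ along every $\omega$,
with $g_k=f^k$. If $E$ is the exceptional divisor of the blow-up of $Z$, the
projection formula gives $d_k(E)=\deg(f^k,Z)/\deg_1(f^k)$. By Proposition
\ref{prodeg}, this sequence converges to $h(Z)$. So $h(Z)$ does not depend on
$\omega$, which proves the first assertion. The second one follows from
Proposition \ref{proroth}.
\end{proof}

\subsection{Integral points}
We return to a generic orbit with $e=1$.

\begin{cor}\label{corsum}
If $d(Z_i)>0$ for all $i$ and $d(Z_i\cap Z_j)=0$ for $i\neq j$, then
$$\limsup_{n\to\infty}\ \sum_{i=1}^l\frac{m_S(Z_i,x_n)}{h_{Z_i}(x_n)}\leq2 .$$
\end{cor}

\begin{proof}
For $i\neq j$ we have $\min\{w_v(Z_i),w_v(Z_j)\}\leq h(Z_i\cap Z_j)=0$. So the
maximum in Proposition \ref{proroth} equals the sum over $i$.
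\end{proof}

The condition $d(Z_i\cap Z_j)=0$ holds as soon as no iterate of $f$ maps a
hypersurface into $Z_i\cap Z_j$.

\begin{cor}\label{corwindow}
Suppose that $X$ is smooth and $f$ is a morphism. Let $D$ be an effective
divisor.
\begin{itemize}
\item[(i)] If the orbit has an infinite $(D,S)$-integral subset, then for every
$k$, at most two geometric components $C$ of $(f^k)^*D$ satisfy $d(C)>0$.
\item[(ii)] If $D$ is geometrically irreducible and not periodic, and $d(D)>0$,
then for every $k$,
$$\limsup_{n\to\infty}\ \sum_{j=0}^k\frac{m_S(D,x_{n+j})}{h_D(x_{n+j})}\leq2 .$$
\end{itemize}
\end{cor}

\begin{proof}
Since $f$ is finite, $d$ vanishes on subschemes of codimension at least two.

(i) Enlarge $K$ so that the components of $(f^k)^*D$ are defined over it. As
$x_n$ runs through the integral subset, the points $x_{n-k}$ are integral with
respect to each component. Apply Corollary \ref{corsum}.

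(ii) Since $D$ is not periodic, the divisors $(f^j)^*D$ have pairwise no common
component. Since $(f^j)^*H$ is ample, $h_H(x_{n+j})/h_H(x_n)$ is bounded below by
a positive constant, and so $d((f^j)^*D)>0$. Apply Corollary \ref{corsum} to
these divisors.
\end{proof}

\section{An application to Markov numbers}\label{secmarkov}

We now prove Theorem \ref{thmmarkov}.

\subsection{The Markov surface}
Let $U\subset\A^3$ be the surface $x^2+y^2+z^2=3xyz$, and let $X\subset\P^3$ be
its closure. It is a normal cubic surface, smooth along the plane section $H$ at
infinity. The involution $\sigma_x$ replaces $x$ by $3yz-x$, and $\sigma_y$,
$\sigma_z$ are defined in the same way.

We use three classical facts \cite{Ai}. The entries of a Markov triple are
pairwise coprime. Every Markov number is the largest entry of some triple. For a
triple other than $(1,1,1)$, the involution that changes a largest entry
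strictly decreases that entry.

\begin{lem}\label{lemmarkovdim}
A generic sequence $(\xi_n)$ of Markov triples has dimension $1$ along every
$\omega$.
\end{lem}

\begin{proof}
Fix $k$. For large $n$, we can apply $k$ steps of the descent to $\xi_n$. This
gives $\xi_n=g(\eta_{k,n})$, where the height of the triple $\eta_{k,n}$ is at
most that of $\xi_n$, and $g$ is a word of length $k$ in the three involutions
with no two consecutive letters equal. There are finitely many such words, so $g$
is the same word $g_k$ for almost all $n$.

As $g_k$ is birational, $\deg_0(g_k)=\deg_2(g_k)=3$. We claim that
$\deg_1(g_k)>k$. By symmetry, suppose that the first involution applied in $g_k$
is $\sigma_x$. Along one of the three lines of $H$, the functions $x,y,z$ have
poles of orders $(0,1,1)$. After $\sigma_x$ the orders are $(2,1,1)$. From then
on, all the orders are positive and the coordinate changed last has the strictly
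largest one. Indeed, each further step replaces a smaller order by the sum of the
other two. So some coordinate of $g_k$ has a pole of order at least $k+1$ along
this line. The line then occurs in $g_k^*H$ with multiplicity at least $k+1$,
which proves the claim.

Conditions (a) and (b) now hold with $e=1$ and $r_k:=1/\lceil\sqrt k\rceil$.
\end{proof}

\subsection{Triples on a curve}

\begin{lem}\label{lemcurve}
Let $\xi_n=(x_n,y_n,z_n)$ be Markov triples with $z_n\to\infty$, all lying on a
geometrically integral curve $C\subset U$ over $\Q$. Then
$\log[z_n]_\Sigma=o(\log z_n)$.
\end{lem}

\begin{proof}
By Siegel's theorem, the normalization of $C$ is geometrically $\A^1$ or $\G_m$.

In the first case it is isomorphic to $\A^1$ over $\Q$, so the Markov equation
has a nonconstant solution in $\R[t]$. No entry of such a solution is zero,
because a sum of real squares vanishes only if each term does. Choose a
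nonconstant solution whose sum of degrees is minimal, and order it so that
$\deg x\leq\deg y\leq\deg z$. The equation gives $\deg z=\deg x+\deg y$, so
$3xy-z=(x^2+y^2)/z$ has degree $\deg y-\deg x$. By minimality, $x$ is a nonzero
constant $c$, and
$$y^2-3cyz+z^2=-c^2.$$
If the form on the left is degenerate, it is the square of a real linear form,
which is impossible. Otherwise it is a product of two independent complex linear
forms. Both are then constant, and so are $y$ and $z$. So the first case does not
occur.

In the second case, let $u$ be a coordinate on $\G_m$. Over a suitable number
field,
$$z=c\,u^a\prod_j(u-\gamma_j),\qquad c\neq0,\quad\gamma_j\neq0 .$$
For large $n$, let $u_n$ be the value of $u$ at $\xi_n$. Both $u$ and $u^{-1}$
are integral over the coordinate ring of $C$. So there is an integer $b\geq1$
such that all the $bu_n$ and $b/u_n$ are algebraic integers. Thus $\log|u_n|_v$
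is bounded at each finite place $v$, and the $u_n$ are $S'$-units for a finite
set $S'$ containing the places above $\Sigma$.

The points $0$ and $\infty$ of $\P^1$ then have total proximity
$2h_{\mathcal O(1)}(u_n)+O(1)$. So Roth's theorem for $\{0,\infty,\gamma_j\}$
gives $m_{S'}(\gamma_j,u_n)=o(h_{\mathcal O(1)}(u_n))$. Finally
$h_{\mathcal O(1)}(u_n)=O(\log z_n)$, because $z$ is not constant on $C$. The
lemma follows from the factorization of $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmarkov}}
Suppose that there are Markov triples $\xi_n=(x_n,y_n,z_n)$ with largest entry
$z_n\to\infty$ and $[z_n]_\Sigma>z_n^{1/2+\eps}$. An irreducible curve containing
infinitely many of them is defined over $\Q$, and Lemma \ref{lemcurve} excludes
such a curve. So the sequence is generic, and it has dimension $1$ by Lemma
\ref{lemmarkovdim}.

Take $K=\Q(i)$. Let $S$ consist of the archimedean place $\infty$ and the places
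above $\Sigma$. We have $h_H(\xi_n)=\log z_n+O(1)$ and $w_\infty(H)=h(H)=1$.

Let $Z^\pm\subset X$ be the two lines $z=x\pm iy=0$. Their archimedean local
heights at $\xi_n$ are bounded, because $z_n$ is the largest entry. At a finite
place $v$ their local heights are
$$\ell^\pm_v=\min\{-\log|z_n|_v,\ -\log|x_n\pm iy_n|_v\}.$$
The integer $z_n$ divides $(x_n+iy_n)(x_n-iy_n)$, and the greatest common divisor
of these two factors divides $2$. With $c_v:=-\log|2|_v$, it follows that
$$0\leq\min\{\ell_v^+,\ell_v^-\}\leq c_v,\qquad
0\leq-\log|z_n|_v-\max\{\ell_v^+,\ell_v^-\}\leq c_v .$$
Summing over all finite places gives $h(Z^+)+h(Z^-)=1$. Complex conjugation fixes
$\xi_n$ and exchanges the two lines, so $h(Z^\pm)=1/2$. Summing over the places
above $\Sigma$ gives
$$\sum_{v\in S\setminus\{\infty\}}\max\{w_v(Z^+),w_v(Z^-)\}
=\lim_\omega\frac{\log[z_n]_\Sigma}{\log z_n}\geq\frac12+\eps .$$
Proposition \ref{proroth}, applied to $H$, $Z^+$ and $Z^-$, now gives
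$1+2(\frac12+\eps)\leq2$. This is a contradiction. \qed

\end{document}
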